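\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{H}
\newcommand{\Torelli}{\mathcal{I}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{abstract}
A random word of length $n$ in the Torelli group of a closed surface is pseudo-Anosov outside an event whose probability is exponentially small in $n$. We give a short proof of this theorem of Malestein--Souto and Lubotzky--Meiri. It uses only the Nielsen--Thurston classification, textbook facts about intersection numbers, and counting.
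\end{abstract}

\title[Genericity of Pseudo-Anosovs by Counting Intersections]{Genericity of Pseudo-Anosovs in the Torelli Group by Counting Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the Nielsen--Thurston classification, an element of the mapping class group $\Mod(\Sigma)$ of a closed surface $\Sigma$ of genus at least $2$ is pseudo-Anosov unless it permutes a finite set of curves. One expects such a coincidence to be rare. Rivin \cite{Rivin} confirmed this for random words in $\Mod(\Sigma)$, with an exponential rate, by studying their action on homology; see also \cite{Kowalski}. That action says nothing about its kernel, the Torelli group $\Torelli(\Sigma)$. This case was settled by Malestein and Souto \cite{MS} and, independently, by Lubotzky and Meiri \cite{LM}. The purpose of this note is to give an elementary proof of their theorem.

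Given a finite symmetric generating set $S$ of a group, write $W_n(S)$ for the set of all $|S|^n$ words of length $n$, and $h(w)$ for the product of the letters of a word $w$.

\begin{theorem}[Malestein--Souto, Lubotzky--Meiri]\label{thm:main}
Suppose that $\Sigma$ is a closed surface of genus $g\geq 3$ and that $S$ is any finite symmetric generating set of $\Torelli(\Sigma)$. Let $P_n$ be the proportion of words $w\in W_n(S)$ for which $h(w)$ is pseudo-Anosov. Then there is $c<1$ with $1-P_n=O(c^n)$.
\end{theorem}

The assumption $g\geq3$ ensures that such a set $S$ exists \cite{Johnson}. It plays no other role.

\begin{remark}
The earlier proofs that we know are of two kinds. Those in \cite{MS,LM} map $\Torelli(\Sigma)$ onto arithmetic groups by means of double covers, and then rely on expansion in congruence quotients and on counts of characteristic polynomials over finite fields. The others rely on the hyperbolicity of the curve complex \cite{MM}, or on related contraction properties of pseudo-Anosov axes, and on estimates for the backtracking of random paths. This second approach is due to Maher \cite{Maher1,Maher2} and was generalized in \cite{Sisto,MT}. Its more recent form uses the pivotal times of Gou\"ezel \cite{Gouezel}; see Choi \cite{Choi}. Both approaches give extra information, on characteristic polynomials or on translation lengths, which ours does not. In return, our proof of Theorem \ref{thm:main} needs no covers, arithmetic groups, spectral gap or coarse geometry.
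\end{remark}

Here is the idea. Let $A$ and $B$ be the tenth powers of the Dehn twists about two separating curves that fill $\Sigma$. A long random word contains many blocks representing $B^yA^x$ with $1\le x,y\le 5$, and we freeze everything except the exponents in these blocks. Suppose that two choices of exponents both give mapping classes with an invariant curve. Carry each curve through its own word, one factor at a time, and watch the intersection number of the two curves. It must return to its initial value. On the other hand, if the exponents differ only in suitable places, then it changes, and always in the same direction. This contradiction leaves room for only an exponentially small proportion of bad exponents.

The proof, given in Sections \ref{sec:prelim}--\ref{sec:generic}, uses little about the Torelli group. In Section \ref{sec:further} we adapt it to recover the following result, which is contained in \cite{Maher2}. Two pseudo-Anosov classes are \emph{independent} if they have no common fixed projective measured foliation.

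\begin{theorem}\label{thm:general}
Suppose that $\Sigma$ is closed of genus $g\geq2$, and that $G<\Mod(\Sigma)$ contains either
\begin{enumerate}
\item[(a)] nonzero powers of the Dehn twists about two curves that fill $\Sigma$, or
\item[(b)] two independent pseudo-Anosov classes.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main} holds for every finite symmetric generating set of $G$.
\end{theorem}

This includes the two extensions of Theorem \ref{thm:main} stated in \cite[Theorem 1.2 and Corollary 1.3]{MS}.

\begin{remark}
The closest ancestor of our argument is the work of Fathi \cite{Fathi}. He used intersection number estimates for twists to show that $T_\alpha^m\varphi$ is pseudo-Anosov for all but at most seven consecutive values of $m$, provided that the $\varphi$-orbit of $\alpha$ fills. Cumplido and Wiest \cite{CW} applied his theorem to two twists to show that pseudo-Anosovs have positive density in word-metric balls, including those of $\Torelli(\Sigma)$. Sorting curves according to which of two given curves they meet more often is the usual ping-pong for two twists \cite[Section 3.5]{FM}. Freezing a random word outside a collection of special blocks is a device we take from \cite{Gouezel}. What we believe to be new is the count in Theorem \ref{thm:count}, which treats all the blocks at once.
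\end{remark}

\section{Some Preliminaries}\label{sec:prelim}

Throughout, $\Sigma$ is a closed connected oriented surface of genus at least $2$, and mapping classes are composed from right to left. Everything we quote in the proof of Theorem \ref{thm:main} is in \cite{FM}.

\subsection{Curves and twists}
A \emph{curve} is an isotopy class of unoriented essential simple closed curves. The geometric intersection number $i(\cdot,\cdot)$ is symmetric and invariant under $\Mod(\Sigma)$. The Dehn twist $T_\alpha$ about a curve $\alpha$ has infinite order, and it lies in $\Torelli(\Sigma)$ if $\alpha$ is separating. For all curves $\alpha,\gamma,\delta$ and all $m\in\Z$ we have the standard inequality \cite[Proposition 3.4]{FM}
\begin{equation}\label{eq:twist}
i(T_\alpha^m\gamma,\delta)\geq |m|\,i(\gamma,\alpha)\,i(\delta,\alpha)-i(\gamma,\delta).
\end{equation}

\subsection{Filling pairs}
Two curves $\alpha,\beta$ \emph{fill} if
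$$\|\gamma\|:=i(\gamma,\alpha)+i(\gamma,\beta)$$
is positive for every curve $\gamma$. Equivalently, representatives in minimal position cut $\Sigma$ into disks. Filling pairs exist \cite[Proposition 3.5]{FM}. The next two lemmas are well known, and we include their proofs for completeness.

\begin{lemma}\label{lem:product}
If $\alpha,\beta$ fill, then all curves $\gamma,\delta$ satisfy
\begin{equation}\label{eq:product}
i(\gamma,\delta)\le\|\gamma\|\,\|\delta\|.
\end{equation}
\end{lemma}

\begin{proof}
Represent the four curves pairwise in minimal position and without triple points, for instance by slightly perturbed hyperbolic geodesics. Cutting along $\alpha\cup\beta$ divides $\Sigma$ into disks, $\gamma$ into $\|\gamma\|$ arcs, and $\delta$ into $\|\delta\|$ arcs. Regard each disk as round and straighten each arc to a chord, keeping its endpoints fixed. A chord of $\gamma$ meets a chord of $\delta$ at most once.
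\end{proof}

\begin{lemma}\label{lem:separating}
There is a filling pair of separating curves.
\end{lemma}

\begin{proof}
Take a filling pair $\alpha,\beta$ and a separating curve $\sigma$. We may assume that $i(\sigma,\alpha)>0$. Let $\alpha'$ be the separating curve $T_\alpha^m\sigma$, where $m>\|\sigma\|$. If $i(\gamma,\beta)=0$, then $i(\gamma,\alpha)=\|\gamma\|$, so \eqref{eq:twist} and \eqref{eq:product} give
$$i(\alpha',\gamma)\geq m\|\gamma\|-\|\sigma\|\,\|\gamma\|>0.$$
Thus $\alpha',\beta$ fill, and in particular $i(\alpha',\beta)>0$. The same step, with $(\beta,\alpha',\alpha')$ in place of $(\alpha,\beta,\sigma)$, now replaces $\beta$ by a separating curve.
\end{proof}

\subsection{Invariant families}
A \emph{family} is a nonempty finite set of curves, which need not be disjoint. For families $C,D$ put
$$i(C,D)=\sum_{\gamma\in C,\ \delta\in D}i(\gamma,\delta),\qquad \|C\|=\sum_{\gamma\in C}\|\gamma\|.$$
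By summation, \eqref{eq:twist} and \eqref{eq:product} hold with families in place of $\gamma$ and $\delta$.

The Nielsen--Thurston classification \cite[Theorem 13.2]{FM} says that a mapping class which is not pseudo-Anosov is reducible or has finite order. A reducible class preserves a family by definition, and a class of finite order preserves the finite orbit of any curve. This gives the only form of the classification that we need.

\begin{corollary}\label{cor:NT}
If $\varphi\in\Mod(\Sigma)$ is not pseudo-Anosov, then $\varphi C=C$ for some family $C$.
\end{corollary}

\section{Counting Products That Are Not Pseudo-Anosov}\label{sec:count}

Fix a filling pair $\alpha,\beta$ and set
$$A=T_\alpha^{10},\qquad B=T_\beta^{10}.$$
Say that a family $C$ has \emph{type $A$} if $i(C,\alpha)\geq i(C,\beta)$, and \emph{type $B$} otherwise.

\begin{lemma}\label{lem:increase}
Let $X\in\{A,B\}$, and let $C,D$ be families of type $X$. Then for all integers $m\neq m'$,
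$$i(X^mC,X^{m'}D)>i(C,D).$$
\end{lemma}

\begin{proof}
We treat $X=A$; the other case is the same with $\beta$ in place of $\alpha$. Put $q=i(C,\alpha)\,i(D,\alpha)$. By the definition of type, $0<\|C\|\,\|D\|\le 4q$, so $i(C,D)\le 4q$ by \eqref{eq:product}. Now \eqref{eq:twist} gives
\[
i(A^mC,A^{m'}D)=i(A^{m-m'}C,D)\geq 10q-4q>4q\geq i(C,D).\qedhere
\]
\end{proof}

The following count is the heart of the proof. Note that it assumes nothing about the $u_j$.

\begin{theorem}\label{thm:count}
Let $u_0,\dots,u_k\in\Mod(\Sigma)$. Among the $5^{2k}$ pairs $(x,y)$ with $x,y\in\{1,\dots,5\}^k$, the proportion for which
$$\varphi(x,y)=u_k\,B^{y_k}A^{x_k}\,u_{k-1}\cdots u_1\,B^{y_1}A^{x_1}\,u_0$$
is not pseudo-Anosov is at most $(2/\sqrt5)^k$.
\end{theorem}

\begin{proof}
Call $(x,y)$ \emph{bad} if $\varphi(x,y)$ is not pseudo-Anosov. For each bad pair choose, by Corollary \ref{cor:NT}, one family $C$ with $\varphi(x,y)C=C$. Apply the factors $u_0,A^{x_1},B^{y_1},u_1,\dots$ to $C$ in turn, and let $C_j$ be the family obtained just after $A^{x_j}$ and just before $B^{y_j}$. The \emph{pattern} of the bad pair is the set
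$$J=\{j : C_j\text{ has type }A\}\subset\{1,\dots,k\}.$$

Let $(x,y)$ and $(x',y')$ be distinct bad pairs with the same pattern $J$, and let $C$ and $C'$ be their chosen families. Apply the factors of $\varphi(x,y)$ to $C$ and, in step with them, the factors of $\varphi(x',y')$ to $C'$. The intersection number of the two moving families starts at $i(C,C')$, and by the choice of $C$ and $C'$ it also ends there. Along the way:
\begin{enumerate}
\item[(i)] A step at which the two factors are equal does not change it.
\item[(ii)] If $j\in J$ and $x_j\neq x_j'$, then the step $A^{x_j},A^{x'_j}$ takes it from $i(A^{-x_j}C_j,A^{-x_j'}C_j')$ to $i(C_j,C_j')$. By Lemma \ref{lem:increase}, this is a strict decrease.
\item[(iii)] If $j\notin J$ and $y_j\neq y_j'$, then the step $B^{y_j},B^{y'_j}$ takes it from $i(C_j,C_j')$ to $i(B^{y_j}C_j,B^{y_j'}C_j')$. By Lemma \ref{lem:increase}, this is a strict increase.
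\end{enumerate}
If the two pairs differed only in coordinates $x_j$ with $j\in J$, then by (i) and (ii) the intersection number would end below its starting value. So a bad pair of pattern $J$ is determined by its other $2k-|J|$ coordinates. Likewise, by (i) and (iii), the two pairs cannot differ only in coordinates $y_j$ with $j\notin J$, so a bad pair of pattern $J$ is also determined by the $k+|J|$ coordinates other than these.

One of the numbers $2k-|J|$ and $k+|J|$ is at most $3k/2$. Hence each of the $2^k$ patterns belongs to at most $5^{3k/2}$ bad pairs, and the proportion of bad pairs is at most $2^k\,5^{3k/2}/5^{2k}=(2/\sqrt5)^k$.
\end{proof}

\section{Genericity in the Torelli Group}\label{sec:generic}

It remains to find the products of Theorem \ref{thm:count} inside a random word.

\begin{named}{Theorem \ref{thm:main}}
Suppose that $\Sigma$ is a closed surface of genus $g\geq 3$ and that $S$ is any finite symmetric generating set of $\Torelli(\Sigma)$. Let $P_n$ be the proportion of words $w\in W_n(S)$ for which $h(w)$ is pseudo-Anosov. Then there is $c<1$ with $1-P_n=O(c^n)$.
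\end{named}

\begin{proof}
By Lemma \ref{lem:separating} we can take $\alpha$ and $\beta$ to be separating. Then $A$ and $B$ are squares of elements of $\Torelli(\Sigma)$, so they are represented by words of even length. Padding with copies of $ss^{-1}$ for some $s\in S$, we obtain words $a,b,e$ of one common length $\ell$ which represent $A$, $B$ and the identity. Call the words
$$b^y\,e^{5-y}\,a^x\,e^{5-x},\qquad 1\le x,y\le 5,$$
\emph{special}. They have length $L=10\ell$ and represent the elements $B^yA^x$. There are exactly $25$ of them, because $a\neq e$ and $b\ne e$.

Cut a uniformly random $w\in W_n(S)$ into $r=\lfloor n/L\rfloor$ consecutive blocks of length $L$ and a remainder. The blocks are independent, and each is special with probability $p=25|S|^{-L}>0$. So the number $K$ of special blocks is binomial with parameters $r$ and $p$.

Condition on the positions of the special blocks and on all letters outside them. The special blocks are then independent and uniform among the $25$ special words. Thus $h(w)$ is a product as in Theorem \ref{thm:count}, with $k=K$, with the $u_j$ fixed, and with $(x,y)$ uniform. It fails to be pseudo-Anosov with conditional probability at most $\theta^K$, where $\theta=2/\sqrt5<1$. Averaging, we get
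$$1-P_n\le\mathbb{E}\big[\theta^K\big]=(1-p+p\theta)^{\lfloor n/L\rfloor}.$$
The theorem follows with $c=(1-p+p\theta)^{1/L}$.
\end{proof}

\section{Other Subgroups}\label{sec:further}

The proofs of Theorems \ref{thm:count} and \ref{thm:main} use two properties of $A$ and $B$. They are nontrivial squares in the group under consideration, and the families can be divided into two types so that Lemma \ref{lem:increase} holds. To prove Theorem \ref{thm:general} it therefore suffices to find such elements in $G$.

For case (b) we use the following standard facts about measured foliations; see \cite{FLP} and \cite[Chapter 3]{Ivanov}. The intersection number extends to measured foliations as a continuous invariant function, homogeneous in each variable. For a fixed filling pair, the set $\{F:\|F\|=1\}$ is a copy of the compact space $\PMF$ of projective measured foliations. A pseudo-Anosov class $\psi$ has foliations $F^\pm$ with $\psi F^\pm=\lambda^{\pm1}F^\pm$ for some $\lambda>1$, which we normalize by $i(F^+,F^-)=1$. Each of $F^+$ and $F^-$ has zero intersection number only with its own multiples. Finally, as $m\to\infty$, the maps $\psi^m$ converge to the constant $[F^+]$ uniformly on compact subsets of $\PMF\setminus\{[F^-]\}$.

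\begin{proof}[Proof of Theorem \ref{thm:general}]
In case (a), choose $M\geq1$ with $T_\alpha^M,T_\beta^M\in G$, and let $A=T_\alpha^{10M}$ and $B=T_\beta^{10M}$. The proof of Lemma \ref{lem:increase} applies unchanged.

For case (b), we first claim that if $\psi$ is pseudo-Anosov and $\eta>0$, then for all large $m$ and all families $C,D$,
\begin{equation}\label{eq:pA}
i(\psi^mC,D)\geq\lambda^m\big(i(C,F^-)\,i(D,F^+)-\eta\,\|C\|\,\|D\|\big).
\end{equation}
By summation and homogeneity, it is enough to prove this with foliations $E,E'$ of norm $1$ in place of $C,D$. We need only consider the compact set of pairs $(E,E')$ with $i(E,F^-)\,i(E',F^+)\geq\eta$, and on this set $[E]\ne[F^-]$. Since $i(\psi^mE,F^-)=\lambda^m\,i(E,F^-)$, we have
$$\lambda^{-m}\,i(\psi^mE,E')=i(E,F^-)\,\frac{i(\psi^mE,E')}{i(\psi^mE,F^-)}\longrightarrow i(E,F^-)\,i(F^+,E')$$
uniformly on this set. The claim follows.

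Now let $\psi_1,\psi_2\in G$ be independent pseudo-Anosov classes, with foliations $F_1^\pm,F_2^\pm$ and stretch factors $\lambda_1,\lambda_2$. By compactness and summation there is $\epsilon>0$ such that
$$i(C,F)+i(C,F')\geq2\epsilon\|C\|$$
for every family $C$ and any two distinct $F,F'$ among these four foliations. So at most one of the four numbers $i(C,F)$ is less than $\epsilon\|C\|$. Give $C$ type $A$ if both numbers $i(C,F_1^\pm)$ are at least $\epsilon\|C\|$. Otherwise give it type $B$; in that case both numbers $i(C,F_2^\pm)$ are at least $\epsilon\|C\|$.

Apply \eqref{eq:pA} with $\eta=\epsilon^2/2$, and then \eqref{eq:product}. We find $M\geq 1$ such that, for all $m\geq M$ and all $C,D$ of type $A$,
$$i(\psi_1^mC,D)\geq\tfrac12\epsilon^2\lambda_1^m\,\|C\|\,\|D\|>i(C,D),$$
and such that the same holds for $\psi_2$ and type $B$. Since $C$ and $D$ may be interchanged, Lemma \ref{lem:increase} holds for $A=\psi_1^{2M}$ and $B=\psi_2^{2M}$.
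\end{proof}

By Lemma \ref{lem:separating}, case (a) covers $\Mod(\Sigma)$, the finite index subgroups of $\Torelli(\Sigma)$, and every finitely generated group containing all twists about separating curves. In particular it gives \cite[Corollary 1.3]{MS}.

\begin{remark}
In \cite[Theorem 1.2]{MS} it is assumed that the elements of $G$ lift to every connected double cover $\hat\Sigma\to\Sigma$, and that the lifts act on $V=\ker(\HH_1(\hat\Sigma,\C)\to\HH_1(\Sigma,\C))$ as a Zariski dense subgroup of $\Sp(V)$. Such a group satisfies (b). Indeed, a subgroup which fails (b) is virtually cyclic (possibly finite) or has a finite index subgroup fixing a curve $\gamma$ \cite{MP}. Zariski density excludes the first possibility. To exclude the second we argue as in \cite{MS}. Each component of $\Sigma\setminus\gamma$ has positive genus, so there is a double cover in which $\gamma$ has two lifts and each of these components has connected preimage. The difference of the two lifts, oriented by an orientation of $\gamma$, is then a nonzero vector of $V$. The line it spans is invariant under a subgroup of finite index, which again contradicts Zariski density.
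\end{remark}

\end{document}
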